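\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\mr}{\operatorname{maxR}}

\title{On colorings with no rainbow $K_4$ and no monochromatic copy of a fixed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For graphs $G$ and $H$, the mixed Ramsey number $\mr(n;G,H)$ is the largest number of colors in an edge-coloring of $K_n$ with no monochromatic $G$ and no rainbow $H$. Axenovich and Iverson found its order of magnitude for every clique $H$ except $K_4$. We settle the case $H=K_4$ for all bipartite graphs $G$ other than stars, by proving that $\mr(n;G,K_4)=\Theta(n)$. The previous upper bound was $O(n^{3/2})$. When $G$ has chromatic number at least four, and in particular when $G=K_4$, we raise their lower bound from $\Omega(n\log n)$ to $\Omega(n2^{\sqrt{\log n}})$. We also determine all pairs $(G,r)$ for which $\mr(n;G,K_r)$ exceeds the corresponding Tur\'an number by only a linear term.
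\end{abstract}

\section{Introduction}
An edge-colored graph is \emph{rainbow} if its edges have distinct colors. Given graphs $G$ and $H$, let $\mr(n;G,H)$ be the largest number of colors in an edge-coloring of $K_n$ that has neither a monochromatic copy of $G$ nor a rainbow copy of $H$. This \emph{mixed Ramsey number} was introduced by Axenovich and Iverson \cite{AI}. It combines the Ramsey problem with the anti-Ramsey problem of Erd\H{o}s, Simonovits and S\'os \cite{ESS}. Throughout, $G$ is a fixed graph without isolated vertices that is not a star, and logarithms are to base $2$.

The \emph{lexical} coloring of $K_n$ gives the edge $ij$ the color $\min\{i,j\}$. Its color classes are stars and it has no rainbow cycle. So whenever $H$ contains a cycle,
\begin{equation}\label{eq:lex}
\mr(n;G,H)\ge n-1.
\end{equation}
Equality holds for $H=K_3$ by \cite{ESS}, and longer cycles were treated in \cite{AI,AC}. Axenovich and Iverson \cite{AI} determined $\mr(n;G,H)$ asymptotically whenever $V(H)$ cannot be split into two sets inducing forests. Write $t_p(n)$ for the number of edges of the $p$-partite Tur\'an graph on $n$ vertices. For every $G$ and every $r\ge5$, their theorem gives
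\begin{equation}\label{eq:AI}
\mr(n;G,K_r)=t_{\lceil r/2\rceil-1}(n)+o(n^2).
\end{equation}
This leaves a single clique.

\begin{prob}[see \cite{AI,JKK}]\label{prob:main}
What is the order of magnitude of $\mr(n;G,K_4)$?
\end{prob}

It was shown in \cite{AI} that $\mr(n;G,K_4)=O(n^{5/3})$ for all $G$, and that $\mr(n;G,K_4)=\Omega(n\log n)$ if $G$ is not bipartite. Jungi\'c, Kaiser and Kr\'al' \cite{JKK} lowered the upper bound to $O(n^{3/2})$. They also proposed a way to improve the lower bound for $G=K_4$ using projective planes, and carried it out for the planes of orders $2$ and $3$. More recently, Lo, Markstr\"om, Mubayi, Staden, Stein and Weber \cite{LMMSSW} proved that if every color class is required to be a star, then the largest number of colors with no rainbow $K_4$ is $2n-3$.

Our main result answers Problem~\ref{prob:main} for every bipartite graph.

\begin{theorem}\label{thm:main}
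If $G$ is bipartite, then $\mr(n;G,K_4)=\Theta(n)$.
\end{theorem}

Thus $\mr(n;G,K_4)$ is linear exactly when $G$ is bipartite. We do not determine its order for non-bipartite $G$, but we show that $n\log n$ is not the answer in general.

\begin{theorem}\label{thm:lower}
Let $q$ be a prime power and let $G$ have chromatic number at least $q+2$. Then for $n\ge 2q^2$,
\[
\mr(n;G,K_4)\ge \frac{n}{4q^2}\cdot 2^{\sqrt{\log q\,\log n}}.
\]
In particular, $\mr(n;K_m,K_4)\ge \frac{n}{16}\,2^{\sqrt{\log n}}$ for all $m\ge4$ and $n\ge8$.
\end{theorem}

The main term in \eqref{eq:AI} does not depend on $G$. We show that for even $r$ the error term does, and that it is governed by the case of $K_4$. This leads to the following classification.

\begin{theorem}\label{thm:cliques}
Let $r\ge3$. Then $\mr(n;G,K_r)=t_{\lceil r/2\rceil-1}(n)+\Theta(n)$ if and only if $r$ is odd or $G$ is bipartite.
\end{theorem}

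Theorems~\ref{thm:main}, \ref{thm:lower} and \ref{thm:cliques} are proved in Sections~\ref{sec:bip}, \ref{sec:nonbip} and \ref{sec:cliques}, respectively. Section~\ref{sec:end} lists the questions that remain.

\section{Bipartite graphs}\label{sec:bip}
Let $\phi$ be an edge-coloring of a complete graph. For a color $c$ and a vertex $v$, let $N_c(v)$ be the set of vertices joined to $v$ in color $c$. A \emph{representing graph} is a spanning subgraph with exactly one edge of each color. A \emph{wheel} consists of a cycle, called the \emph{rim}, and one more vertex, called the \emph{hub}, which is joined to every rim vertex by a \emph{spoke}.

A coloring with no rainbow triangle has no rainbow cycle, as one sees by splitting a cycle along a chord \cite{ESS}. We first prove an analog for $K_4$.

\begin{lemma}\label{lem:wheel}
An edge-colored complete graph with no rainbow $K_4$ has no rainbow wheel.
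\end{lemma}

\begin{proof}
Suppose otherwise, and take a rainbow wheel whose rim is as short as possible. Label the rim vertices cyclically by $\mathbb Z_\ell$, where $\ell\ge4$, and let $\sigma_i$ be the color of the spoke at $i$.

A chord $ij$ of the rim splits the wheel into two smaller wheels, whose only common edges are this chord and the spokes at $i$ and $j$. If $\phi(ij)\notin\{\sigma_i,\sigma_j\}$, then one of these two wheels is rainbow, contrary to minimality. So $\phi(ij)\in\{\sigma_i,\sigma_j\}$. We write $i\to j$, and call $i$ the \emph{tail} of the chord, if $\phi(ij)=\sigma_i$. No chord has the color of a rim edge, and two chords have the same color only if they have the same tail. As there is no rainbow $K_4$,
\begin{equation}\label{eq:tail}
\text{any four rim vertices span two chords with the same tail.}
\end{equation}
This is impossible for $\ell=4$, so $\ell\ge5$.

Reflecting the labels if necessary, assume that $0\to2$. Suppose that $i\to i+2$ for some $i$. Among the vertices $i-1,i,i+1,i+2$, only $i-1$ and $i+2$ lie on two chords, and $i+2$ is not the tail of its chord to $i$. Hence \eqref{eq:tail} gives $i-1\to i+1$ and $i-1\to i+2$. Going around the rim, we obtain $i\to i+2$ and $i\to i+3$ for all $i$.

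We now show by induction on $j$ that $i\to i+j$ for all $i$ and all $2\le j\le\ell-2$. For $j\ge4$, the vertices $i,i+1,i+2,i+j$ span four chords. Three of them are
\[
i\to i+2,\qquad i+1\to i+j,\qquad i+2\to i+j,
\]
and their tails are distinct. So \eqref{eq:tail} forces $i\to i+j$. Taking $i=2$ and $j=\ell-2$ gives $2\to0$, a contradiction.
\end{proof}

Every bipartite graph is contained in some $K_{s,s}$. Therefore Theorem~\ref{thm:main} follows from \eqref{eq:lex} and the next statement.

\begin{theorem}\label{thm:str}
Let $s\ge2$. An edge-coloring of $K_n$ with no monochromatic $K_{s,s}$ and no rainbow $K_4$ uses at most $2^{O(s)}n$ colors.
\end{theorem}

When all color classes are stars, each edge can be oriented away from the center of its star, as in \cite{LMMSSW}. We will find a similar orientation for most edges, where ``most'' refers to the degrees in a representing graph, and use it to locate a rainbow wheel.

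\begin{proof}
Put
\[
\eta=20^{-5},\qquad t=\frac{2s}{\eta},\qquad \delta=\frac{\eta}{32t^2\binom ts}.
\]
Since $\binom ts\le(2e/\eta)^s$, we have $1/\delta=2^{O(s)}$. Suppose that a coloring $\phi$ as in the statement uses $M\ge n/\delta$ colors, and let $R$ be a representing graph. Define a probability measure on the vertices by $\nu(v)=d_R(v)/(2M)$. Then $\nu(v)\le\delta$ for every $v$.

Call a color $c$ \emph{heavy at} $v$ if $\nu(N_c(v))\ge\eta$. At most $1/\eta$ colors are heavy at any vertex.

\medskip
\noindent{\bf Claim 1.} Every color is heavy at fewer than $t$ vertices.

\smallskip
We use the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Suppose that $c$ is heavy at every vertex of a $t$-set $T$, and let $X(v)=|N_c(v)\cap T|$. The mean of $X$ under $\nu$ is at least $\eta t=2s$. As $X\le t$, the set $Z=\{v:X(v)\ge s\}$ has $\nu(Z)\ge s/t=\eta/2$. On the other hand, there is no $K_{s,s}$ of color $c$, so $|Z|<s\binom ts$. Hence $\nu(Z)<s\binom ts\delta<\eta/2$. This contradiction proves Claim~1.

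\medskip
Let $x$ and $y$ be independent random vertices with distribution $\nu$. By Claim~1, every color $c$ satisfies
\begin{equation}\label{eq:rare}
\Pr[x\ne y\text{ and }\phi(xy)=c]\le t\delta+\eta\le2\eta.
\end{equation}
Call an edge \emph{light} if its color is heavy at neither of its ends.

\medskip
\noindent{\bf Claim 2.} The probability $\rho$ that $xy$ is a light edge is at most $1/20$.

\smallskip
Choose $x_1,x_2,y_1,y_2$ independently according to $\nu$, and let $\mathcal E$ be the event that all four pairs $x_iy_j$ are light edges. Two applications of the Cauchy--Schwarz inequality give $\Pr[\mathcal E]\ge\rho^4$.

The probability that $x_1=x_2$ or $y_1=y_2$ is at most $2\delta$. In every other outcome of $\mathcal E$ the four vertices are distinct, so two of their six edges have the same color. Each of the three pairs of disjoint edges has equal colors with probability at most $2\eta$, by \eqref{eq:rare}. Each of the twelve pairs of adjacent edges can be written as $uv,uw$, where $uv$ is one of the edges $x_iy_j$. Given $u$ and $v$ with $uv$ light, the probability that $w\in N_{\phi(uv)}(u)$ is less than $\eta$. Altogether,
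\[
\rho^4\le2\delta+6\eta+12\eta\le20\eta=20^{-4},
\]
which proves Claim~2.

\medskip
Say that two vertices are \emph{related} if they are equal or some color is heavy at both. By Claim~1, each vertex is related to at most $t/\eta$ vertices. Call an edge of $R$ \emph{good} if its ends are unrelated and its color is heavy at no vertex. As $R$ is rainbow, the number of its edges that are not good is at most
\[
\frac{tn}{\eta}+\frac n\eta\le\frac{2t\delta}{\eta}M.
\]
For a vertex $w$, let $W(w)$ be the set of vertices $v\ne w$ such that $\phi(vw)$ is heavy at $v$.

\medskip
\noindent{\bf Claim 3.} For some vertex $w$, the set $W(w)$ spans at least $M/8$ good edges.

\smallskip
Choose two edges $a_1a_2$ and $b_1b_2$ of $R$ uniformly and independently, each with its ends in random order. All four vertices have distribution $\nu$, and each $a_i$ is independent of each $b_j$. By Claim~2, with probability at least
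\[
1-2\cdot\frac{2t\delta}{\eta}-4\cdot\frac{t\delta}{\eta}-\frac4{20}\ge\frac12,
\]
both edges are good, no $a_i$ is related to any $b_j$, and no $a_ib_j$ is light.

Suppose that this happens. Then the four vertices are pairwise unrelated, and in particular distinct. The color of each edge $a_ib_j$ is heavy at exactly one of its ends, and we orient the edge away from that end. The colors of $a_1a_2$ and $b_1b_2$ are different and are heavy nowhere, so neither is repeated in this $K_4$. Hence two of the four oriented edges have the same color. Their tails are related, and therefore equal. Thus some vertex has out-degree two. The four out-degrees sum to four, so some vertex $w$ has out-degree zero. Of the two chosen edges, the one not containing $w$ then lies in $W(w)$.

Let $g$ be the largest number of good edges spanned by a set $W(w)$. By independence, the probability that $b_1b_2$ is a good edge in $W(a_1)$ is at most $g/M$, and likewise for the other three vertices. So $1/2\le4g/M$, which proves Claim~3.

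\medskip
Fix such a vertex $w$, and partition $W(w)$ according to the color of the edge to $w$. The color $c$ is heavy at every vertex of the class $W(w)\cap N_c(w)$. So each class has fewer than $t$ vertices, and the ends of a good edge lie in different classes. Pick one vertex from each nonempty class, uniformly and independently. The expected number of good edges on the picked vertices is at least $M/(8t^2)\ge n$. For some choice, therefore, the picked vertices span a cycle of good edges.

Consider the wheel with this rim and with hub $w$. Its rim edges belong to $R$, so they have distinct colors, and none of these colors is heavy anywhere. Its spokes have distinct colors, each of which is heavy somewhere. The wheel is rainbow, contradicting Lemma~\ref{lem:wheel}.
\end{proof}

\section{Non-bipartite graphs}\label{sec:nonbip}
For completeness, we begin with a short proof of the bound
\begin{equation}\label{eq:nlogn}
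\mr(n;G,K_4)=\Omega(n\log n)\quad\text{for non-bipartite $G$},
\end{equation}
which is due to Axenovich and Iverson \cite{AI}. For $r\ge3$ the function $\mr(n;G,K_r)$ is nondecreasing in $n$, because we may add a vertex and give all its edges one new color. So we may take the vertex set to be $\{0,1\}^k$.

Give each of the $k2^{k-1}$ hypercube edges a color of its own, and color every other pair by the first coordinate in which it differs. All color classes are bipartite. Given four vertices, let $i$ be the first coordinate in which they do not all agree. The pairs differing in coordinate $i$ form a $K_{1,3}$ or a $K_{2,2}$, and the hypercube edges among them form a matching. So two of these pairs have color $i$. This proves \eqref{eq:nlogn}.

As proposed in \cite{JKK}, our construction gives each edge of an incidence graph a color of its own. In place of a projective plane we use a graph defined by a matrix version of the equation of a line. (See \cite{LW} for graphs defined by systems of equations.) The remaining pairs are colored by the first row in which this equation fails.

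\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k\ge1$, and let $A$ and $B$ be disjoint copies of $\mathbb F_q^k\times\mathbb F_q^{k\times k}$. For $a=(u,P)\in A$ and $b=(v,Q)\in B$, with $u$ and $v$ regarded as column vectors, put
\[
D(a,b)=Q-P-uv^{\mathsf T}.
\]
Color the complete graph on $A\cup B$ as follows.
\begin{itemize}
\item If $D(a,b)=0$, then $ab$ receives a color of its own. Otherwise $ab$ receives the index $i\in[k]$ of the first nonzero row of $D(a,b)$.
\item If $(u,P),(u',P')\in A$ and $u\ne u'$, then this pair receives the first index $i\in[k]$ with $u_i\ne u_i'$.
\item The set $B$, and each subset $\{u\}\times\mathbb F_q^{k\times k}$ of $A$, is colored lexically with its own set of new colors.
\end{itemize}

\noindent{\bf Claim 1.} Every color class has chromatic number at most $q+1$.

\smallskip
For $i\in[k]$, no edge of color $i$ lies inside $B$ or inside one of the $q$ sets $\{(u,P)\in A:u_i=x\}$, where $x\in\mathbb F_q$. All other color classes are stars. This proves Claim~1.

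\medskip
\noindent{\bf Claim 2.} There is no rainbow $K_4$.

\smallskip
There is no rainbow triangle in $B$, or among vertices of $A$ with the same vector $u$. For any other three vertices of $A$, let $i$ be the first coordinate in which their vectors do not all agree. Then at least two of the three edges have color $i$. So a rainbow $K_4$ would consist of two vertices $a=(u,P)$, $a'=(u',P')$ of $A$ and two vertices $b=(v,Q)$, $b'=(v',Q')$ of $B$. For such vertices,
\begin{equation}\label{eq:rect}
D(a,b)-D(a,b')-D(a',b)+D(a',b')=-(u-u')(v-v')^{\mathsf T}.
\end{equation}

The four matrices on the left are not all zero. Indeed, if they were, then $u=u'$ or $v=v'$. In the first case $D(a,b)=D(a',b)$ would give $a=a'$, and in the second $D(a,b)=D(a,b')$ would give $b=b'$.

Let $i$ be the least index such that one of the four matrices has a nonzero $i$th row. If two of them do, then two edges have color $i$. If only one does, then the first nonzero row of the right side of \eqref{eq:rect} is row $i$. This means that $v\ne v'$ and that $i$ is the first coordinate in which $u$ and $u'$ differ. So $aa'$ has color $i$, and again two edges have color $i$. This proves Claim~2.

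\medskip
This coloring has $N=2q^{k^2+k}$ vertices. For every $a\in A$ and $v\in\mathbb F_q^k$ there is exactly one $Q$ with $D(a,(v,Q))=0$, so it uses at least $Nq^k/2$ colors.

Now let $n\ge2q^2$, and choose the largest $k$ with $N\le n$. Then $n<2q^{(k+1)(k+2)}\le q^{(k+2)^2}$, so $k>\sqrt{\log_q n}-2$. Split the $n$ vertices into $\lfloor n/N\rfloor$ blocks of size $N$ and some blocks of size one. Color the large blocks as above, with disjoint sets of colors. Order the blocks, and for each block give one new color to all edges joining it to later blocks.

The new color classes are bipartite, so by Claim~1 there is no monochromatic $G$. If a $K_4$ meets several blocks, then at least three of its edges leave the first block it meets, and these edges have the same color. Together with Claim~2, this shows that there is no rainbow $K_4$. The number of colors is at least
\[
\Big\lfloor\frac nN\Big\rfloor\cdot\frac{Nq^k}2\ge\frac{nq^k}4\ge\frac n{4q^2}\,q^{\sqrt{\log_qn}}=\frac n{4q^2}\,2^{\sqrt{\log q\,\log n}}.\qedhere
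\]
\end{proof}

\section{Generalization to larger cliques}\label{sec:cliques}
In this section we reduce every clique to $K_3$ or $K_4$.

\begin{theorem}\label{thm:red}
Let $r\ge3$ and $p=\lceil r/2\rceil-1$. Put $h=r-2(p-1)\in\{3,4\}$ and $f(n)=\mr(n;G,K_h)$. Then
\[
t_p(n)+f(\lceil n/p\rceil)\le\mr(n;G,K_r)\le t_p(n)+p\,f(n)+O(n).
\]
\end{theorem}

\begin{proof}
The case $p=1$ is trivial, so let $p\ge2$. The lower bound comes from the usual construction (see \cite{AI,LMMSSW}). Take a rainbow $p$-partite Tur\'an graph. Color a largest part with an optimal coloring for $f$, and color the other parts lexically, always with new colors. There is no monochromatic $G$, and a rainbow clique has at most $(h-1)+2(p-1)=r-1$ vertices.

For the upper bound, take a coloring of $K_n$ with $t_p(n)+\Delta$ colors, where $\Delta\ge0$, that has no monochromatic $G$ and no rainbow $K_r$. Call a color \emph{private} to a vertex $v$ if it is used and all its edges contain $v$. As long as the current complete graph, say on $N$ vertices, has a vertex with fewer than
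\[
t_p(N)-t_p(N-1)=N-\lceil N/p\rceil
\]
private colors, delete that vertex. We end with a coloring of some $K_N$, $N\ge1$, that has at least $t_p(N)+\Delta$ colors. Since $\Delta\le N^2$, we may assume that $N$ is large in terms of $G$ and $r$.

Let $R$ be a representing graph of this coloring. For a vertex $v$, let $\Gamma(v)$ be the set of all $u$ such that $uv\in E(R)$ and the color of $uv$ is private to $v$. Then $|\Gamma(v)|\ge N-\lceil N/p\rceil$ for every $v$.

\medskip
\noindent{\bf Claim 1.} There is a constant $t=t(G,p)$ with the following property. Let $S$ be a possibly empty set of at most four vertices spanning a rainbow clique. Let $T_1,\dots,T_j$, where $j\le p+1$, be disjoint $t$-sets that are contained in $\Gamma(v)$ for every $v\in S$. If all edges between different sets $T_i$ belong to $R$, then $|S|+2j<r$.

\smallskip
There is no monochromatic clique on $|V(G)|$ vertices. So by Ramsey's theorem, every large enough set of vertices spans more than any prescribed number of colors. If $t$ is large, we can therefore greedily choose $p+8$ disjoint edges in each $T_i$, so that all the chosen edges have distinct colors and none of these colors appears inside $S$. Pick one chosen edge $e_i$ from each $T_i$, uniformly and independently, and let $K$ be the clique on $S\cup e_1\cup\dots\cup e_j$.

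Call the edges inside $S$ and the edges $e_i$ \emph{inner}, and the other edges of $K$ \emph{crossing}. The inner edges have distinct colors. So do the crossing edges, since they belong to $R$. For an inner edge $e$, let $e^*$ be the edge of $R$ with the same color.

If $e$ lies inside $S$, then $e^*$ can be a crossing edge only if it has an end in some $T_i$ and this end belongs to $e_i$. This has probability at most $1/(p+8)$. Now let $e=e_i$, and condition on $e_i$. The color of $e_i$ is not private to any vertex of $S$, so $e^*$ does not join $S$ to $T_1\cup\dots\cup T_j$. Hence $e^*$ can be a crossing edge only if it has an end in some $T_{i'}$ with $i'\ne i$ and this end belongs to $e_{i'}$. This again has probability at most $1/(p+8)$. There are at most $p+7$ inner edges, so $K$ is rainbow with positive probability. This proves Claim~1.

\medskip
Put
\[
\varepsilon=\frac1{20p},\qquad \ell=2\varepsilon^{-p},\qquad \beta=\frac1{2p\ell^2},\qquad \gamma=\frac{\beta^2}{2t^2}.
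\]
By Claim~1 with $S=\emptyset$, the graph $R$ has no complete $(p+1)$-partite subgraph with parts of size $t$. We apply the Erd\H{o}s--Simonovits stability theorem \cite{S68} in the following form: if $F$ has chromatic number $p+1$, $\gamma>0$ and $N$ is large, then every $F$-free graph with $N$ vertices and at least $t_p(N)$ edges differs from a $p$-partite Tur\'an graph in at most $\gamma N^2$ pairs. We obtain a partition of the vertices into parts $U_1,\dots,U_p$, of sizes $\lfloor N/p\rfloor$ or $\lceil N/p\rceil$, such that at most $\gamma N^2$ pairs between different parts are missing from $R$.

\medskip
\noindent{\bf Claim 2.} Let $S$ span a rainbow clique, where $1\le|S|\le4$. If $\bigcap_{v\in S}\Gamma(v)$ has at least $\beta N$ vertices in each of $j$ parts, then $|S|+2j<r$.

\smallskip
In each of these $j$ parts, choose a $t$-subset of $\bigcap_{v\in S}\Gamma(v)$ uniformly and independently. The expected number of pairs between different subsets that are missing from $R$ is at most $\gamma N^2\big(t/(\beta N)\big)^2=1/2$. So for some choice there are none, and Claim~1 applies. This proves Claim~2.

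\medskip
Call a vertex $v$ \emph{wide} if $|\Gamma(v)\cap U_i|\ge\varepsilon N$ for all $i$.

\medskip
\noindent{\bf Claim 3.} There are fewer than $\ell$ wide vertices.

\smallskip
For a wide vertex $v$, the box $B(v)=\prod_i(\Gamma(v)\cap U_i)$ has density at least $\varepsilon^p$ in $\prod_iU_i$. If $u\ne v$, then Claim~2 and the inequality $2+2p\ge r$ give an index $i$ with $|\Gamma(u)\cap\Gamma(v)\cap U_i|<\beta N$. So $B(u)\cap B(v)$ has density at most $2p\beta=\ell^{-2}$. The union of the boxes of $\ell$ wide vertices would thus have density at least $\ell\varepsilon^p-\binom\ell2\ell^{-2}>1$. This proves Claim~3.

\medskip
Partition the vertices that are not wide into sets $V_1,\dots,V_p$ so that $|\Gamma(v)\cap U_i|<\varepsilon N$ for all $v\in V_i$. For $v\in V_i$, the number of vertices outside $U_i\cup\Gamma(v)$ is at most
\[
(N-\lfloor N/p\rfloor)-(N-\lceil N/p\rceil-\varepsilon N)\le\varepsilon N+1.
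\]
So for any $h$-set $S\subseteq V_i$, the set $\bigcap_{v\in S}\Gamma(v)$ has at least $\lfloor N/p\rfloor-4(\varepsilon N+1)\ge\beta N$ vertices in each of the $p-1$ parts other than $U_i$. Since $h+2(p-1)=r$, Claim~2 shows that $V_i$ spans no rainbow $K_h$. Hence $R$ has at most $f(n)$ edges inside each $V_i$.

Also, $R$ has at most $t_p(N)$ edges between different sets $V_i$, and at most $\ell N$ edges at wide vertices. As $R$ has at least $t_p(N)+\Delta$ edges, we conclude that $\Delta\le p\,f(n)+\ell n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
We apply Theorem~\ref{thm:red}. If $r$ is odd, then $f(n)=n-1$. If $r$ is even and $G$ is bipartite, then $f(n)=\Theta(n)$ by Theorem~\ref{thm:main}. If $r$ is even and $G$ is not bipartite, then $f(n)=\Omega(n\log n)$ by \eqref{eq:nlogn}.
\end{proof}

\section{Concluding remarks}\label{sec:end}
Problem~\ref{prob:main} remains open for non-bipartite $G$. By Theorem~\ref{thm:red}, bounds for it carry over to the error term in \eqref{eq:AI} for every even $r$. For instance, this error term is always $O(n^{3/2})$ by \cite{JKK}, and it is $\Omega(n2^{\sqrt{\log n}})$ when $G$ has chromatic number at least four. We do not know whether $\mr(n;G,K_4)=n^{1+o(1)}$ for every $G$.

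The coloring behind Theorem~\ref{thm:lower} contains large monochromatic complete tripartite graphs, so it says nothing about graphs of chromatic number three. In particular, it is possible that $\mr(n;K_3,K_4)=\Theta(n\log n)$.

Finally, the constant in Theorem~\ref{thm:str} must grow with $s$. If we take $q=2$ in the proof of Theorem~\ref{thm:lower} and use the largest block size $N<s$, we obtain colorings with no monochromatic $K_{s,s}$, no rainbow $K_4$, and $\Omega(2^{\sqrt{\log s}}\,n)$ colors. It would be interesting to know whether the best constant is bounded by a polynomial in $s$.

\end{document}
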